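\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\inter}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Rogers-Shephard inequality for log-concave functions]{A short proof of the Rogers-Shephard inequality for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the Rogers-Shephard inequality for two log-concave functions, due to Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa, including its equality cases. Cutting the two functions at independent heights reduces the whole statement to the case of two convex bodies, where we identify the extremal pairs by counting tangent hyperplanes. The same argument gives the surface area version of the inequality, with its equality cases in every dimension $n\geq2$.
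\end{abstract}
\maketitle

\section{Introduction}

A function $f:\R^n\to[0,\infty)$ is called log-concave if
$$
f((1-\lambda)x+\lambda y)\geq f(x)^{1-\lambda}f(y)^\lambda
$$
for all $x,y\in\R^n$ and $0<\lambda<1$. Characteristic functions of convex bodies have this property, and many volume inequalities are special cases of integral inequalities for such functions.

The Rogers-Shephard inequality \cite{RS,RS2}, which bounds the volume of a Minkowski sum from above, is one of them. Colesanti \cite{C} found functional versions involving one function. Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa \cite{AGJV} proved a sharp version for two functions and showed that it is an equality only for multiples of characteristic functions of simplices.

In this note we give a simpler proof of their theorem. It rests on two observations. First, one pointwise estimate allows us to apply the inequality for convex bodies to the level sets $\{f\geq s\}$ and $\{g\geq t\}$ with $s$ and $t$ \emph{independent}. In the equality case almost every level set of $f$ is then the reflection of almost every level set of $g$, so neither depends on the height. Second, for an extremal pair of bodies, the affine functions that define the tangent hyperplanes are linearly independent, so there are at most $n+1$ of them. We use neither the Brunn-Minkowski inequality, nor symmetrization, nor any previous form of the Rogers-Shephard inequality or of its equality cases.

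Section \ref{notation} fixes the notation, states the theorems and discusses the earlier proofs. The main inequality is proved in Section \ref{inequality}, its surface area version in Section \ref{surface}, and the equality cases in Section \ref{equality}. A reader interested only in the main theorem can skip Section \ref{surface} and the last proof of Section \ref{equality}.

\section{Notation and previous results}\label{notation}

By a convex body we mean a compact convex set $K\subseteq\R^n$ with interior points. We write $|K|$ for its volume and $\chi_K$ for its characteristic function. Simplices are always $n$-dimensional. Rogers and Shephard \cite{RS2} proved that any two convex bodies satisfy
\begin{equation}\label{RSbodies}
|K\cap L|\,|K-L|\leq\binom{2n}{n}|K||L|.
\end{equation}
Equality holds exactly when $K=L$ is a simplex. This was shown in \cite{RS} under the assumption $K=L$, and in \cite{AJV} in general. Both the inequality and its equality cases will be proved below.

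Let $\F$ be the class of upper semicontinuous log-concave functions on $\R^n$ with finite and positive integral. We use two standard facts about $f\in\F$. It satisfies $f(x)\leq Ae^{-c\Vert x\Vert_2}$ for some $A,c>0$ (see \cite[Lemma 2.2.1]{BGVV}), and $\{f\geq s\}$ is a convex body whenever $0<s<\Vert f\Vert_\infty$. We put $\bar g(x)=g(-x)$ and denote the convolution and the Asplund product by
$$
f*g(x)=\int_{\R^n}f(z)g(x-z)dz,\qquad f\star g(x)=\sup_{z\in\R^n}f(z)g(x-z).
$$
The main result is \cite[Theorem 2.1]{AGJV}.

\begin{thm}\label{main}
Let $f,g\in\F$. Then
\begin{equation}\label{eq:main}
\Vert f*g\Vert_\infty\int_{\R^n}f\star g\leq\binom{2n}{n}\Vert f\Vert_\infty\Vert g\Vert_\infty\int_{\R^n}f\int_{\R^n}g.
\end{equation}
Equality holds if and only if $f=\Vert f\Vert_\infty\chi_\Delta$ and $g=\Vert g\Vert_\infty\chi_{x_0-\Delta}$ for some simplex $\Delta$ and some $x_0\in\R^n$.
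\end{thm}

\begin{rmk}
The translation $x_0$ is left implicit in \cite{AGJV}. It has to be allowed, since translating $g$ changes neither side of \eqref{eq:main}. The functions in \cite{AGJV} are continuous on their (closed) supports, and hence upper semicontinuous. In fact no regularity is needed. Passing to the upper semicontinuous envelope alters a log-concave function only on the boundary of its support. This cannot decrease $f\star g$ and leaves the other terms unchanged. So \eqref{eq:main} holds without semicontinuity, and the equality condition then refers to the envelopes.
\end{rmk}

For $n\geq2$, let $W_1$ be the first querma\ss integral, which for a convex body is $1/n$ times the surface area. By Crofton's formula (see \cite{S}), if $A$ is compact and convex, then $W_1(A)$ is the measure of the set of lines meeting $A$, for a suitably normalized motion invariant measure $\mu$ on the space of lines $E\subseteq\R^n$. Following \cite{BCF}, set
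$$
W_1(f)=\int_0^\infty W_1(\{f\geq s\})ds=\int\max_Ef\,d\mu(E),
$$
which is finite for $f\in\F$. Our method also gives the following.

\begin{thm}\label{surf}
Let $n\geq2$, $f,g\in\F$ and $x_0\in\R^n$. Then
\begin{equation}\label{eq:surf}
\begin{split}
&W_1\big(f(\cdot)g(x_0-\cdot)\big)\int_{\R^n}f\star g\\
&\qquad\leq\frac12\binom{2n}{n}\Vert f\Vert_\infty\Vert g\Vert_\infty\left(W_1(g)\int_{\R^n}f+W_1(f)\int_{\R^n}g\right).
\end{split}
\end{equation}
Equality holds if and only if $f=\Vert f\Vert_\infty\chi_\Delta$ and $g=\Vert g\Vert_\infty\chi_{x_0-\Delta}$ for some simplex $\Delta$.
\end{thm}

With $x_0$ chosen to maximize the left-hand side, this is \cite[Theorem 2.3]{AGJV}, where equality is characterized for $n\geq3$. The inequality for convex bodies comes from \cite{AGJ}. The other two theorems of \cite{AGJV}, on $f\star\bar f$ and on Colesanti's difference function, are separate results which we do not treat.

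The proof of Theorem \ref{main} in \cite{AGJV} applies the Brunn-Minkowski inequality to a family of convolution bodies built from the level sets of the product $f(z)g(x-z)$. For the equality cases it needs continuity in the level, the equality cases of the Brunn-Minkowski inequality, the result of \cite{AJV}, and an analysis of facets to show that $f$ and $g$ are constant on their supports. A second proof, in \cite{AAGJV}, goes through a functional inequality for sections and projections, obtained by symmetrization; see \cite{AHRYZ} for an extension of that inequality and \cite{LMU} for higher-order versions of Theorem \ref{main}. For two bodies, the equality cases in \cite{AJV,AGJ} are reduced to a characterization of simplices by homothetic intersections of translates (see \cite{So}). For one body, such a characterization is proved in \cite{RS}, and a variant in \cite{AP}, by showing first that the body is a polytope and then that the polytope is a simplex.

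Several of our ingredients are borrowed. The proof of Lemma \ref{bodies} is the classical argument of Rogers and Shephard (see \cite[Section 10.1]{S}). Integrating a Rogers-Shephard inequality over level sets is done in \cite{C,AHRYZ,MMZZ}, and two independent levels appear in \cite{MMZZ} in the proof of a Pl\"unnecke-Ruzsa type inequality. Bounding a product of numbers in $[0,1]$ by their minimum is also a step in \cite{AGJV,AAGJV}. What we have not seen before is the reduction \eqref{key}, with its consequence for the equality cases, and the proof of Lemma \ref{simplex}. The literature on characterizations of simplices is large (see the survey \cite{So2}), and we claim no priority for the use of tangent hyperplanes in it.

\section{Level sets and the Rogers-Shephard inequality}\label{inequality}

We begin with convex bodies.

\begin{lemma}\label{bodies}
Inequality \eqref{RSbodies} holds for all convex bodies $K,L\subseteq\R^n$.
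\end{lemma}

\begin{proof}
Put $M=K\cap L$ and $D=K-L$. We may assume that $M\neq\emptyset$, so that $0\in D$. For $x\in D$ let $\Vert x\Vert_D=\min\{\lambda\geq0:x\in\lambda D\}$. If $\lambda=\Vert x\Vert_D$ and $x=\lambda(a-b)$ with $a\in K$ and $b\in L$, then by convexity
\begin{equation}\label{inclusion}
K\cap(x+L)\supseteq\lambda a+(1-\lambda)M.
\end{equation}
Since $|\lambda D|=\lambda^n|D|$, for every integer $k\geq0$ we have
\begin{equation}\label{beta}
\int_D(1-\Vert x\Vert_D)^kdx=|D|\int_0^1(1-\lambda)^kn\lambda^{n-1}d\lambda=\binom{n+k}{n}^{-1}|D|.
\end{equation}
Fubini's theorem, \eqref{inclusion} and \eqref{beta} now give
\begin{equation}\label{chainbodies}
|K||L|=\int_D|K\cap(x+L)|dx\geq|M|\int_D(1-\Vert x\Vert_D)^ndx=\binom{2n}{n}^{-1}|M||D|,
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (inequality)]
Normalize so that $\Vert f\Vert_\infty=\Vert g\Vert_\infty=1$. As $f,g\in L^2$, their convolution is continuous and vanishes at infinity, so after translating $g$ we have $\Vert f*g\Vert_\infty=f*g(0)=\int f\bar g$. For $s,t\in(0,1)$ consider the convex bodies
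$$
K_s=\{f\geq s\},\qquad L_t=\{\bar g\geq t\}.
$$
Let $x,y,z\in\R^n$. If
$$
s\leq f(y)f(z)\qquad\text{and}\qquad t\leq\bar g(y)\bar g(z-x),
$$
then $y,z\in K_s$ and $y,z-x\in L_t$, because $f,g\leq1$. Hence $y\in K_s\cap L_t$ and $x\in K_s-L_t$. These pairs $(s,t)$ fill a rectangle of area $f(y)\bar g(y)f(z)g(x-z)$. Taking the supremum over $z$, we get
\begin{equation}\label{key}
f(y)\bar g(y)\,(f\star g)(x)\leq\int_0^1\!\!\int_0^1\chi_{K_s\cap L_t}(y)\,\chi_{K_s-L_t}(x)\,ds\,dt.
\end{equation}
The integrand is the characteristic function of a relatively closed subset of $(0,1)^2\times\R^{2n}$, so Fubini's theorem applies. Integrating in $x$ and $y$ and using Lemma \ref{bodies},
\begin{equation}\label{chain}
\begin{split}
\Vert f*g\Vert_\infty\int_{\R^n}f\star g&\leq\int_0^1\!\!\int_0^1|K_s\cap L_t|\,|K_s-L_t|\,ds\,dt\\
&\leq\binom{2n}{n}\int_0^1\!\!\int_0^1|K_s||L_t|\,ds\,dt=\binom{2n}{n}\int_{\R^n}f\int_{\R^n}g.
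\end{split}
\end{equation}
This is \eqref{eq:main}.
\end{proof}

\section{Level sets and the inequality for surface area}\label{surface}

The estimates \eqref{inclusion} and \eqref{key} are pointwise, so they can be used with $W_1$ in place of volume.

\begin{lemma}[\cite{AGJ}]\label{bodiessurf}
Let $n\geq2$ and let $K,L\subseteq\R^n$ be convex bodies. Then
\begin{equation}\label{RSsurf}
W_1(K\cap L)\,|K-L|\leq\frac12\binom{2n}{n}\big(|K|W_1(L)+|L|W_1(K)\big).
\end{equation}
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{bodies}, again with $M\neq\emptyset$. For $x\in\inter D$, the set $K\cap(x+L)$ is a convex body whose boundary is the union of $\partial K\cap(x+L)$ and $K\cap(x+\partial L)$. By Fubini's theorem, the $(n-1)$-dimensional measures of these two pieces have integrals $n|L|W_1(K)$ and $n|K|W_1(L)$ with respect to $x$. That of their overlap has integral $0$, since $\partial L$ has volume zero. As $W_1$ is monotone, translation invariant and homogeneous of degree $n-1$, \eqref{inclusion} and \eqref{beta} yield
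\begin{equation}\label{chainsurf}
|K|W_1(L)+|L|W_1(K)=\int_DW_1(K\cap(x+L))dx\geq\binom{2n-1}{n}^{-1}W_1(M)|D|.
\end{equation}
Finally, $\binom{2n-1}{n}=\frac12\binom{2n}{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf} (inequality)]
Normalize $f$ and $g$ as before, and translate $g$ so that $x_0=0$. Given a line $E$, take the maximum over $y\in E$ in \eqref{key}. The factor $\chi_{K_s\cap L_t}(y)$ is at most $1$, and it vanishes unless $E$ meets $K_s\cap L_t$. Integrating in $E$ and $x$, we obtain
$$
W_1(f\bar g)\int_{\R^n}f\star g\leq\int_0^1\!\!\int_0^1W_1(K_s\cap L_t)\,|K_s-L_t|\,ds\,dt.
$$
Applying \eqref{RSsurf} to the integrand gives \eqref{eq:surf}.
\end{proof}

\section{Equality cases}\label{equality}

Once more we start with convex bodies.

\begin{lemma}\label{simplex}
Equality holds in \eqref{RSbodies} if and only if $K=L$ is a simplex.
\end{lemma}

\begin{proof}
Let $K=L$ be a simplex, with barycentric coordinates $\ell_0,\dots,\ell_n$, and put $c_i(x)=\max\{0,\ell_i(x)-\ell_i(0)\}$ and $N=c_0+\dots+c_n$. The set
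$$
K\cap(x+K)=\{y:\ell_i(y)\geq c_i(x)\text{ for all }i\}
$$
is a translate of $(1-N(x))K$ if $N(x)\leq1$, and is empty otherwise. Thus $D=\{N\leq1\}$, and $N=\Vert\cdot\Vert_D$ by homogeneity. So equality holds in \eqref{inclusion}, and therefore in \eqref{chainbodies}.

Conversely, assume equality in \eqref{RSbodies}. Then $|M|>0$, so $0\in\inter D$ and both integrands in \eqref{chainbodies} are continuous. Hence $|K\cap(x+L)|=(1-\Vert x\Vert_D)^n|M|$ for every $x\in D$. Call $a\in K$ and $b\in L$ \emph{opposite} if some non-zero linear functional attains its maximum over $K$ at $a$ and its minimum over $L$ at $b$. Every $a\in\partial K$ has an opposite point. For an opposite pair $a-b\in\partial D$, so we may take $x=\frac{a-b}2$ and $\lambda=\frac12$ in \eqref{inclusion}. Its two sides are convex bodies of the same volume, so they coincide. This reads $(2K-a)\cap(2L-b)=K\cap L$. Taking interiors, for opposite $a,b$ and any $p\in\R^n$ we find
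\begin{equation}\label{midpoints}
\frac{p+a}2\in\inter K\ \text{ and }\ \frac{p+b}2\in\inter L\quad\Longrightarrow\quad p\in\inter K.
\end{equation}

\emph{The bodies coincide.} Suppose that $p\in\partial K\cap\inter L$. Let $[p,a]$ be a chord of $K$ through an interior point, and let $b$ be opposite to $a$. Both conditions in \eqref{midpoints} hold, so $p\in\inter K$, a contradiction. Thus the connected set $\inter L$ avoids $\partial K$. It meets $K$ because $|M|>0$, so $L\subseteq K$. By symmetry, $K=L$.

\emph{The body is a simplex.} Call a hyperplane $H$ \emph{tangent} if it is the only supporting hyperplane of $K$ at some point $a_H\in\partial K$. Let $\ell_H$ be an affine function that vanishes on $H$ and is positive on $\inter K$, and let $b_H$ maximize $\ell_H$ over $K$. Then $a_H$ and $b_H$ are opposite and $\ell_H(b_H)>0$.

Let $G\neq H$ be another tangent hyperplane. A supporting hyperplane through the midpoint of two points of $K$ contains both of them. So the midpoint of $a_G$ and $a_H$ lies in $\inter K$, since a supporting hyperplane there would equal both $G$ and $H$. By \eqref{midpoints} with $p=a_G$, the midpoint of $a_G$ and $b_H$ lies on $\partial K$. A supporting hyperplane there contains $a_G$ and $b_H$, so it equals $G$. We have shown that
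$$
\ell_H(b_H)>0\qquad\text{and}\qquad\ell_G(b_H)=0\quad\text{for }G\neq H.
$$
Hence the affine functions $\ell_H$ are linearly independent, and there are at most $n+1$ of them.

It remains to recall why a convex body is the intersection of its tangent half-spaces $\{\ell_H\geq0\}$. Given $q\notin K$, fix a closed ball $B\subseteq\inter K$ and take the largest $\tau\in(0,1)$ for which the ball $(1-\tau)B+\tau q$ lies in $K$. This ball touches $\partial K$ at a point $(1-\tau)y+\tau q$ with $y\in B$, so the supporting hyperplane $H$ at that point is unique. From $\ell_H(y)>0$ we get $\ell_H(q)<0$. Therefore the convex body $K$ is an intersection of at most $n+1$ half-spaces, that is, a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (equality)]
Normalize and translate as in Section \ref{inequality}. If equality holds in \eqref{chain}, then by Lemma \ref{simplex}, $K_s=L_t$ is a simplex for almost every $(s,t)\in(0,1)^2$. Fixing a suitable $t$, we find a simplex $\Delta$ such that $K_s=\Delta$ for almost every $s$. Then also $L_t=\Delta$ for almost every $t$. Both families are monotone, so these identities hold for all $s,t\in(0,1)$, which means that $f=\bar g=\chi_\Delta$.

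Conversely, if $f=\chi_\Delta$ and $g=\chi_{x_0-\Delta}$, then $\Vert f*g\Vert_\infty=|\Delta|$ and $\int f\star g=|\Delta-\Delta|$, so equality follows from Lemma \ref{simplex}.
\end{proof}

\begin{rmk}
Log-concavity was used only to ensure that $f$ and $g$ are bounded and that $K_s$ and $L_t$ are convex bodies. Theorem \ref{main}, with its equality cases, therefore holds for all non-zero integrable quasi-concave functions with these two properties.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{surf} (equality)]
If $K=L$ is a simplex, then \eqref{inclusion} is an equality, and hence so is \eqref{RSsurf}. This shows that the condition in the theorem is sufficient.

Suppose now that two convex bodies give equality in \eqref{RSsurf}. Then $M\neq\emptyset$, and by \eqref{chainsurf} the two sides of \eqref{inclusion} have the same $W_1$ for almost every $x\in\inter D$. If $A$ is a proper compact convex subset of a convex body $A'$, then $W_1(A)<W_1(A')$: since $n\geq2$, some line meets $\inter A'$ and misses $A$, and so do all nearby lines. Thus \eqref{inclusion} is an equality for almost every $x\in D$. This gives equality in \eqref{chainbodies}, so $K=L$ is a simplex by Lemma \ref{simplex}.

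Consequently, with the normalization of Section \ref{surface}, equality in \eqref{eq:surf} forces $K_s=L_t$ to be a simplex for almost every $(s,t)$. As in the previous proof, $f=\bar g=\chi_\Delta$.
\end{proof}

\end{document}
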